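\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{observation}[proposition]{Observation}

\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb{C})}
\newcommand{\PL}{\mathcal{PL}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Isolated end invariants of $\mathrm{SL}(2,\mathbb{C})$-characters}
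\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
End invariants extend the ending laminations of punctured torus groups to all representations of the rank two free group into $\SL$. Tan, Wong and Zhang conjectured that they form a Cantor set or a circle as soon as there are three of them. An amended conjecture assumes two accumulation points instead. We disprove both versions. Among type-preserving characters, counterexamples accumulate at every character with a non-loxodromic non-peripheral simple curve. We also construct a character with exactly six end invariants, and uncountably many characters with the same boundary trace and the same two end invariants. The proofs use trace estimates and the stability of the Anosov property over closed subflows.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a one-holed torus and let $\Gamma=\pi_1(T)$, a free group of rank two. When a representation of $\Gamma$ into $\SL$ is discrete and faithful with parabolic boundary holonomy, its quotient manifold has two ends relative to the cusp, and each end carries a conformal structure or a lamination. Minsky \cite{Min99} proved that these two invariants classify the marked manifolds. Bowditch \cite{Bow} observed that the ending laminations can be detected by traces of simple curves, so that they make sense for non-discrete representations as well. Tan--Wong--Zhang \cite{TWZ1}, \cite{TWZ2} developed this theory for arbitrary boundary holonomy.

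More concretely, by a \emph{curve} we mean an isotopy class of essential, non-peripheral simple closed curves on $T$. The curves are the rational points of the circle $\PL=\R\cup\{\infty\}$ of projective measured laminations. A point $\lambda\in\PL$ is an \emph{end invariant} of a character $\rho$ if there are distinct curves $X_n\to\lambda$ such that $\tr\rho(X_n)$ is bounded. We denote the set of end invariants by $\E(\rho)$, and the set of characters with boundary trace $\kappa$ by $\X_\kappa$. The characters in $\X_{-2}$ are called \emph{type-preserving}.

Bowditch suggested that $\E(\rho)$ is a Cantor set for a generic type-preserving character which fails his Q-conditions. Tan--Wong--Zhang \cite{TWZ2} conjectured a much stronger statement.
\begin{itemize}
\item[(A).] If $\E(\rho)$ has at least three points, then it is a Cantor set or all of $\PL$.
\end{itemize}
They proved it for real characters, for imaginary characters with $\kappa<2$, and for characters whose simple traces form a discrete set. Lee--Sakuma \cite{LS} computed $\E(\rho)$ for the holonomies of hyperbolic two-bridge links, and recorded the following amended conjecture, due to Tan.
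\begin{itemize}
\item[(A$'$).] If $\E(\rho)$ has at least two accumulation points, then it is a Cantor set or all of $\PL$.
\end{itemize}
Tan--Wong--Zhang also raised the question of an ending lamination theorem for characters.
\begin{itemize}
\item[(B).] If $\E(\rho)$ has at least two points and is not $\PL$, do $\kappa$ and $\E(\rho)$ determine $\rho$, up to the obvious finite ambiguity?
\end{itemize}

Much of the later work concerns characters without end invariants. Lee--Xu \cite{LX} and Series \cite{Ser} showed that Bowditch's Q-conditions are equivalent to the primitive stability of Minsky \cite{Min13}, and Schlich \cite{Sch} studied these conditions for actions on Gromov hyperbolic spaces. Recently, Minsky--Wang \cite{MW} generalized ending laminations in another direction, to proper actions of hyperbolic groups. To our knowledge, (A$'$) and (B) have remained open, and no character with a finite set of more than two end invariants has been described.

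We phrase the stability step of our argument using an idea of Wang \cite{Wang}. One may impose the Anosov condition only over a closed invariant part of the geodesic flow, and the resulting condition is still open, although it allows non-discrete representations. We attach such a subflow to each Farey arc of $\PL$. An arc over which $\rho$ is Anosov contains no end invariant in its interior, and this remains true under all small deformations. Hence we can clear the end invariants from a punctured neighborhood of a point in infinitely many steps, without any step undoing the earlier ones.

Our first result disproves (A$'$), and therefore also (A).

\begin{theorem}\label{MT1}
There is a neighborhood $U$ of $-2$ in $\C$ with the following property. Let $\kappa\in U$, and let $O$ be an open subset of $\X_\kappa$ containing a character for which some curve has trace in $[-2,2]$. Then there is $\rho\in O$ such that $\E(\rho)$ contains a Cantor set and has an isolated point.
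\end{theorem}

In particular, type-preserving counterexamples accumulate at every boundary point of quasi-Fuchsian space, since cusps are dense in that boundary \cite{Min99}. Conjecture (A) fails even for finite sets.

\begin{theorem}\label{MT2}
There is a character with exactly six end invariants, all of them irrational.
\end{theorem}

The answer to (B) is also negative, and no finite or countable ambiguity repairs it.

\begin{theorem}\label{MT3}
Suppose that $|\mathrm{Im}\sqrt{\kappa-2}\,|>4$, for instance that $\kappa<-14$. Then there are distinct irrational points $\lambda,\lambda'\in\PL$ such that $\E(\rho)=\{\lambda,\lambda'\}$ for uncountably many $\rho\in\X_\kappa$.
\end{theorem}

All three theorems come from one construction. We perturb a curve of trace $2$ so that the traces of its neighbors, after becoming large, return to small values. This is the trace version of the phenomenon behind the geometric limits of J{\o}rgensen (see \cite{JM}) and Kerckhoff--Thurston \cite{KT}, and Bonahon--Otal \cite{BO} used an iteration of this kind to produce degenerate Kleinian groups. We control all the returns without assuming discreteness, and arrange that only one of them is an obstruction to the Anosov property. We may use the first return or, for $\kappa$ as in Theorem \ref{MT3}, the second. This choice is invisible to $\E(\rho)$.

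\begin{remark}
Theorem \ref{MT1} does not decide Bowditch's original suggestion, which concerns generic characters. Theorem \ref{MT3} leaves (B) open for $\kappa=-2$. We do not determine which finite cardinalities $\E(\rho)$ can have.
\end{remark}

Section \ref{preliminaries} collects the trace identities and the results of \cite{Wang} that we use. In Section \ref{secarcs}, we define Anosov arcs and the singular set of a character, and give criteria for them in terms of traces. In Section \ref{seccusp}, we compute the singular set for certain perturbations of a cusp. In Section \ref{seciso}, we iterate these perturbations to obtain isolated end invariants. Theorem \ref{MT1} is proved in Section \ref{seccantor}. Section \ref{secexamples} contains the examples for Theorems \ref{MT2} and \ref{MT3}.

\section{Preliminaries}\label{preliminaries}

In this section, we fix notation for curves and traces, and recall Anosov representations over closed subflows.

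\subsection{Curves, arcs and traces}\label{subtraces}

We refer to \cite{Bow}, \cite{TWZ1} and \cite{Gol} for the facts below.

Two curves $X,Y$ are \emph{neighbors} if they are represented by a basis $(A,B)$ of $\Gamma$. They then have exactly two common neighbors $Z$ and $W$, represented by $AB$ and $AB^{-1}$. We denote the trace of a curve by the corresponding lower case letter. The map $\rho\mapsto(x,y,z)$ identifies the space of characters with $\C^3$, and
\begin{equation}\label{relations}
z+w=xy,\qquad x^2+y^2+z^2-xyz=\kappa+2 .
\end{equation}
Here $\kappa=\tr\rho([A,B])$ is independent of the basis.

\emph{All characters in this paper have $\kappa\neq2$.} Such a character comes from an irreducible representation, unique up to conjugacy, and nearby characters come from nearby representations. We use the same letter for both. A \emph{holomorphic family} $(\rho_\tau)$ is a holomorphic map from a disc to the space of these characters.

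A \emph{sign change} multiplies $\rho$ by a homomorphism $\Gamma\to\{\pm1\}$. It preserves $\kappa$ and the moduli of all traces, and its signs on two neighbors can be prescribed freely.

A \emph{Farey arc} is a closed arc $I\subset\PL$ whose endpoints $X,Y$ are neighbors. One of their common neighbors lies in $I$. We call it the \emph{inner curve} of $I$, and we call the other one the \emph{outer curve}. A basis $(A,B)$ is \emph{adapted} to $I$ if $A,B$ represent the endpoints and $AB$ represents the inner curve. The inner curve cuts $I$ into two Farey arcs, its \emph{halves}, with adapted bases $(A,AB)$ and $(AB,B)$. Every curve in $I$ is represented by a positive word in $A$ and $B$.

The neighbors of a curve $X$ form a sequence $(Y_m)_{m\in\Z}$, represented by $A^mB$. It converges to $X$ from the two sides as $m\to\pm\infty$. Let $I_m=I_m(X)$ be the Farey arc with endpoints $Y_m,Y_{m+1}$ and outer curve $X$. These \emph{fan arcs} form a locally finite cover of $\PL-\{X\}$. We denote by
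$$K(Y_0,X)=\{X\}\cup\bigcup_{m\neq-1,0}I_m$$
the arc containing $X$ and bounded by the common neighbors of $X$ and $Y_0$. Notice that $K(X,Y_m)=I_{m-1}\cup I_m$.

By \eqref{relations}, we have $y_{m+1}+y_{m-1}=xy_m$. If $x=\mu+\mu^{-1}\neq\pm2$, it follows that
\begin{equation}\label{exponential}
y_m=\alpha\mu^m+\beta\mu^{-m},\qquad\text{where}\quad\alpha\beta=\frac{\kappa+2-x^2}{4-x^2}.
\end{equation}
We call $X$ a \emph{cusp} if $x=\pm2$. If $x=2$, then
\begin{equation}\label{linear}
y_m=y_0+ms,\qquad\text{where}\quad s^2=\kappa-2 .
\end{equation}
If $x=-2$, the same formula holds for $(-1)^my_m$.

\begin{observation}\label{families}
For any $\rho\in\X_\kappa$ and any curve $X$, there is a holomorphic family in $\X_\kappa$ through $\rho$ along which $x$ is non-constant. Indeed, when $y$ and $\kappa$ are fixed, \eqref{relations} defines a conic in $(x,z)$ which is monic in $z$. Each irreducible component of it is smooth, and $x$ is constant on none of them.
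\end{observation}

\subsection{Anosov representations over closed subflows}

Let $P$ be a closed, $\Gamma$-invariant subset of the space $\partial^{(2)}\Gamma$ of pairs of distinct boundary points. It defines a closed subflow $S_P$ of the geodesic flow of $\Gamma$. Given a Cayley graph, let $\Gamma_P^+$ be the set of elements $l(n)$, $n>0$, where $l$ is a geodesic with $l(0)=\mathrm{id}$ and $(l(+\infty),l(-\infty))\in P$. In $\SL$, the ratio of the two singular values of a matrix is the square of its norm. Wang's theorem therefore takes the following form.

\begin{theorem}[{\cite[Theorem 1.1 and Remark 1.3]{Wang}}]\label{wang}
A representation $\rho:\Gamma\to\SL$ is Anosov over $S_P$ if and only if there are $C,\nu>0$ such that $\Vert\rho(\gamma)\Vert\geqslant Ce^{\nu|\gamma|}$ for all $\gamma\in\Gamma_P^+$. The set of such representations is open in $\Hom(\Gamma,\SL)$.
\end{theorem}

For a basis $(A,B)$, let $P(A,B)$ consist of the pairs of endpoints of those oriented lines in the corresponding Cayley tree which read only the letters $A$ and $B$. Then $\Gamma^+_{P(A,B)}$ is the set of positive words in $A$ and $B$. The Anosov representations over $S_{P(A,B)}$ are the directed Anosov representations of Kim--Tan--Zhang \cite{KTZ}.

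\section{Anosov arcs and the singular set}\label{secarcs}

In this section, we associate to a character a closed set which contains its end invariants and varies upper semicontinuously. We then explain how to bound this set using traces.

\subsection{The singular set}

\begin{definition}
A Farey arc is \emph{Anosov} for $\rho$ if it has an adapted basis $(A,B)$ such that $\rho$ is Anosov over $S_{P(A,B)}$. A point of $\PL$ is \emph{regular} if it has a neighborhood covered by finitely many Anosov arcs. The \emph{singular set} $\Sigma(\rho)$ is the set of points which are not regular.
\end{definition}

These notions depend only on the character, and are not affected by sign changes.

\begin{proposition}\label{usc}\
\begin{itemize}
\item[(1).] $\Sigma(\rho)$ contains $\E(\rho)$ and every cusp of $\rho$.
\item[(2).] If a compact set $L\subset\PL$ is disjoint from $\Sigma(\rho)$, then it is disjoint from $\Sigma(\rho')$ for all $\rho'$ near $\rho$.
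\end{itemize}
\end{proposition}

\begin{proof}
Suppose that $\rho$ is Anosov over $S_{P(A,B)}$, and let $u$ be a positive word. Applying Theorem \ref{wang} to the powers of $u$, we see that the spectral radius of $\rho(u)$ is at least $e^{\nu|u|}$. So an Anosov arc contains no cusp, and only finitely many curves with trace below any given bound. This proves (1).

For (2), the set $L$ lies in the interior of a finite union of Anosov arcs. By Theorem \ref{wang}, all these arcs remain Anosov near $\rho$.
\end{proof}

\subsection{Trace criteria}

\begin{lemma}\label{cone}
Fix $\rho$ and $\mu_0>1$. Let $(A_i,B_i)$ be a sequence of bases such that $\rho(A_i)$ has spectral radius at least $\mu_0$, and
$$|\tr\rho(B_i)|\to\infty,\qquad|\tr\rho(A_iB_i)|\geqslant|\tr\rho(A_iB_i^{-1})|.$$
Then $\rho$ is Anosov over $S_{P(A_i,B_i)}$ for all large $i$.
\end{lemma}

\begin{proof}
For each $i$, we conjugate $\rho$ so that
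$$\rho(A_i)=\begin{pmatrix}\mu&0\\0&\mu^{-1}\end{pmatrix},\qquad\rho(B_i)=\begin{pmatrix}b_{11}&b_{12}\\b_{21}&b_{22}\end{pmatrix},\qquad|\mu|\geqslant\mu_0 .$$
Since $\kappa=2-b_{12}b_{21}(\mu-\mu^{-1})^2$, the product $b_{12}b_{21}$ is nonzero and bounded independently of $i$. After a diagonal conjugation, $|b_{12}|=|b_{21}|$, so both entries are bounded. Now $b_{11}b_{22}$ is bounded and $|b_{11}+b_{22}|\to\infty$. If $b_{11}\to0$ and $|b_{22}|\to\infty$ along a subsequence, then along it
$$\limsup\frac{|\tr\rho(A_iB_i)|}{|\tr\rho(A_iB_i^{-1})|}=\limsup\frac{|b_{11}/b_{22}+\mu^{-2}|}{|1+\mu^{-2}b_{11}/b_{22}|}\leqslant\mu_0^{-2}<1,$$
contrary to the hypothesis. Hence $|b_{11}|\to\infty$ and $b_{22}\to0$.

For large $i$, both matrices therefore preserve the cone $\{|v_2|\leqslant|v_1|\}\subset\C^2$, and on this cone they multiply $|v_1|$ by at least $\mu_0$. Thus $\Vert\rho(u)\Vert\geqslant\mu_0^{|u|}$ for every positive word $u$.
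\end{proof}

\begin{definition}
Let $I$ be a Farey arc with endpoints $X,Y$, inner curve $Z$ and outer curve $W$. We say that $I$ is \emph{escaping} if $|x|>2$, $|y|>2$ and $|z|\geqslant|w|$.
\end{definition}

The growth of traces in an escaping arc goes back to Bowditch \cite{Bow}. Parts (1) and (3) below are a local form of the theorem of Lee--Xu \cite{LX} and Series \cite{Ser}.

\begin{lemma}\label{criteria}
Let $X$ be a curve with neighbors $(Y_m)$.
\begin{itemize}
\item[(1).] Every escaping arc is a finite union of Anosov arcs.
\item[(2).] If $|y_m|$ and $|y_{m+1}|$ both exceed $\max\{2,|x|\}$, then $I_m$ is escaping.
\item[(3).] If $x\notin[-2,2]$ and $|y_m|\to\infty$ as $m\to\pm\infty$, then $X$ is regular.
\item[(4).] If $X$ is a cusp, then it is an isolated point of $\Sigma(\rho)$. If moreover $|y_0+m\sqrt{\kappa-2}\,|>2$ for all integers $m\neq0$, then all the fan arcs of $X$ in $K(Y_0,X)$ are escaping.
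\end{itemize}
\end{lemma}

\begin{proof}
(1). We use the notation of the definition, and write $\min\{|x|,|y|\}=2t$ with $t>1$. Since $z+w=xy$, we have
$$|z|\geqslant|xy|/2\geqslant t\max\{|x|,|y|\}.$$
The half with endpoints $X,Z$ has outer trace $y$ and inner trace $xz-y$, and $|xz-y|\geqslant|y|$. So it is escaping, and likewise for the other half. By induction, along any nested sequence of successive halves, all endpoint traces have modulus at least $2t$, and the larger of the two tends to infinity. By Lemma \ref{cone}, the sequence contains an Anosov arc. If the original arc were not a finite union of Anosov arcs, the same would hold for one of its halves, and so on. This would give a nested sequence containing no Anosov arc.

(2). The outer trace of $I_m$ is $x$, and the inner trace is $y_my_{m+1}-x$. The hypothesis gives $|y_my_{m+1}|\geqslant2|x|$.

(3). In \eqref{exponential}, we may take $|\mu|>1$, and we have $\alpha\beta\neq0$. Hence $|y_{m+1}|\geqslant|y_{m-1}|$ for large $m$. By Lemma \ref{cone}, the Farey arc with endpoints $X,Y_m$ and inner curve $Y_{m+1}$ is Anosov for large $m$. The same argument applies on the other side of $X$.

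(4). This follows from \eqref{linear}, (1), (2) and Proposition \ref{usc} (1).
\end{proof}

\section{Perturbations of a cusp}\label{seccusp}

In this section, we show how to replace a cusp by one of its distant neighbors without creating any other singular point nearby.

\subsection{Neighbors of a nearly parabolic curve}

\begin{lemma}\label{sine}
Let $(\rho_i)$ be a sequence of characters along which $(x,y_0,y_1)\to(2,c,c+s)$, with $s\neq0$. Suppose that $x=2\cos(\pi/N_i)$, where $N_i\in\C$ and $|N_i|\to\infty$. Then there are numbers $\varphi_i\to c/s$ with the following properties.
\begin{itemize}
\item[(1).] For all large $i$ and all $m\in\Z$, we have
$$|y_m(\rho_i)|\geqslant\frac{|s|}{2}\dist(m+\varphi_i,N_i\Z).$$
\item[(2).] If $m_i,k_i\in\Z$ and $m_i+\varphi_i-k_iN_i\to\zeta\in\C$, then $(-1)^{k_i}y_{m_i}(\rho_i)\to s\zeta$.
\end{itemize}
\end{lemma}

\begin{proof}
We drop the index $i$. Set $\theta=\pi/N$ and $u=y_1-y_0\cos\theta$, so that $u\to s$. Using the branch of $\arctan$ which vanishes at $0$, define
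$$\varphi=\frac1\theta\arctan\frac{y_0\sin\theta}{u},\qquad r=\frac{u}{\cos(\varphi\theta)}.$$
Then $\varphi\to c/s$ and $r\to s$. The sequence $r\sin((m+\varphi)\theta)/\sin\theta$ satisfies the same recurrence as $y_m$, and agrees with it for $m=0,1$. Hence, for all $m,k\in\Z$,
$$y_m=(-1)^k\,r\,\frac{\sin\big(\pi(m+\varphi-kN)/N\big)}{\sin(\pi/N)} .$$
This gives (2).

For real $a,b$ with $|a|\leqslant1/2$, we have
$$|\sin\pi(a+\mathrm{i}b)|^2=\sin^2\pi a+\sinh^2\pi b\geqslant4(a^2+b^2).$$
So $|\sin\pi\zeta|\geqslant2\dist(\zeta,\Z)$ for all $\zeta\in\C$, and
$$|y_m|\geqslant\frac{2|r|}{|N\sin(\pi/N)|}\dist(m+\varphi,N\Z).$$
The coefficient tends to $2|s|/\pi>|s|/2$, which gives (1).
\end{proof}

For the rest of this section, $(\rho_\tau)$ is a holomorphic family and $X$ is a curve with neighbors $(Y_m)$. We assume that $x$ is non-constant and that $x(\tau_0)=2$. We write $y_m(\tau_0)=c+ms$, as in \eqref{linear}.

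\begin{proposition}\label{returns}
Let $a\in\C$ and $p\in\{1,2\}$. For all large integers $n$, the function $y_n$ is non-constant, and there are parameters $\tau_n\to\tau_0$ such that $y_n(\tau_n)=(-1)^pa$ and
$$x(\tau_n)=2\cos\frac{\pi}{N_n},\qquad N_n=\frac{n+h_n}{p},\qquad h_n\to\frac{c-a}{s}.$$
\end{proposition}

\begin{proof}
We have $x=2-g^d$ for some $d\geqslant1$ and some local coordinate $g$ centered at $\tau_0$. On a small half-disc $\{|\theta|<\theta_0,\ \mathrm{Re}\,\theta>0\}$, the function $2-2\cos\theta$ has a holomorphic $d$-th root. So there is a holomorphic map $\theta\mapsto\tau(\theta)$ on this half-disc such that $x(\tau(\theta))=2\cos\theta$, and $\tau(\theta)\to\tau_0$ as $\theta\to0$.

Fix a disc centered at $(c-a)/s$. For large $n$, the function
$$f_n(h)=(-1)^p\,y_n\Big(\tau\Big(\frac{p\pi}{n+h}\Big)\Big)$$
is holomorphic on it. With $N=(n+h)/p$, we have $n+\varphi-pN=\varphi-h$. Lemma \ref{sine} (2), applied along arbitrary convergent sequences of values of $h$, shows that $f_n(h)\to c-sh$ locally uniformly. Hence $f_n$ is eventually non-constant, and Hurwitz's theorem gives $h_n\to(c-a)/s$ with $f_n(h_n)=a$.
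\end{proof}

\subsection{Admissible cusps}

We will mostly take $a=-2$. We will see that the bounded traces among the $y_m(\tau_n)$ are then approximated, up to sign, by the numbers
$$v_p(k,j)=c+js-\frac{k}{p}(2+c+s),\qquad(k,j)\in\Z^2 .$$
The integer $k$ counts the returns. The value $v_p(p,1)=-2$ corresponds to $Y_n$. We set
$$\mathcal S_1=\{s\in\C\ |\ \dist(s,2+4\Z)>2\},\qquad\mathcal S_2=\{s\in\C\ |\ |\mathrm{Im}\,s|>4\}.$$
These sets are open and invariant under $s\mapsto-s$, and $\mathcal S_2\subset\mathcal S_1\subset\C-\R$.

\begin{definition}
Let $p\in\{1,2\}$. A pair $(c,s)\in\C\times\mathcal S_p$ is \emph{$p$-admissible} if $(2+c)/s\notin\R$, and $|v_p(k,j)|>2$ whenever $k\neq0$ and $(k,j)\neq(p,1)$.

An ordered pair of neighbors $(X,Y_0)$ is a \emph{$p$-admissible cusp} of a holomorphic family at $\tau_0$ if $x$ is non-constant and, after a suitable sign change, $x(\tau_0)=2$ and $y_m(\tau_0)=c+ms$ for a $p$-admissible pair $(c,s)$.
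\end{definition}

Replacing $s$ by $-s$ turns $v_p(k,j)$ into $v_p(k,2k/p-j)$. So admissibility does not depend on the direction in which the neighbors are labeled.

\begin{lemma}\label{admissible}\
\begin{itemize}
\item[(1).] If $s\in\mathcal S_1$, then $|2+4k+ms|>2$ for all $k,m\in\Z$ with $m\neq0$.
\item[(2).] The set of $p$-admissible pairs is open and contains $\{2\}\times\mathcal S_p$.
\end{itemize}
\end{lemma}

\begin{proof}
(1). If $|2+4k+ms|\leqslant2$, then $s$ lies in the closed disc whose diameter joins $-4k/m$ to $-4(k+1)/m$. No multiple of $4$ lies strictly between these two numbers. So this disc is contained in a closed disc with diameter $[4l,4l+4]$, $l\in\Z$, and $s\notin\mathcal S_1$.

(2). When $(2+c)/s\notin\R$, the numbers $s$ and $(2+c+s)/p$ are linearly independent over $\R$. So $|v_p(k,j)|>3$ outside a finite set of pairs $(k,j)$, locally uniformly in $(c,s)$. This proves openness.

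Now let $c=2$ and $s\in\mathcal S_p$, so that $4/s\notin\R$. We have
$$v_1(k,j)=2-4k+(j-k)s,\qquad v_2(k,j)=2-2k+(j-k/2)s .$$
If the coefficient of $s$ is nonzero, the modulus exceeds $2$. For $p=1$ this is (1), and for $p=2$ it follows from $|\mathrm{Im}\,s|>4$. If the coefficient is zero, then $k=pj$ and the value is $2-4j$. Its modulus exceeds $2$ unless $j\in\{0,1\}$.
\end{proof}

\begin{corollary}\label{newcusp}
Let $\tau_n$ be given by Proposition \ref{returns}, with $a=-2$ and either value of $p$. If $s\in\mathcal S_q$, then $(Y_n,X)$ is a $q$-admissible cusp at $\tau_n$ for all large $n$.
\end{corollary}

\begin{proof}
The function $y_n$ is non-constant. We make a sign change which keeps $x$ and gives $y_n(\tau_n)=2$. The pair $(c',s')$ associated to $(Y_n,X)$ then satisfies $c'=x(\tau_n)\to2$ and $s'^2=\kappa(\tau_n)-2\to s^2$. Now we apply Lemma \ref{admissible} (2).
\end{proof}

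\subsection{The singular set after perturbation}

\begin{proposition}\label{step}
Suppose that $s\in\mathcal S_1$ and $(2+c)/s\notin\R$. Let $\tau_n$ be given by Proposition \ref{returns} with $a=-2$. For odd $n$, set
$$M_n=\Big\{\,j+\frac{k(n-1)}{p}\ \Big|\ (k,j)\in\Z^2,\ k\neq0,\ |v_p(k,j)|\leqslant2\,\Big\}.$$
Suppose that, for all large odd $n$, every $Y_m$ with $m\in M_n$ is a cusp of $\rho_{\tau_n}$. Then there is an open arc $V\ni X$ such that, for all large odd $n$,
$$\Sigma(\rho_{\tau_n})\cap V=\{Y_m\ |\ m\in M_n\}.$$
\end{proposition}

\begin{proof}
The numbers $v_p(k,j)$ form a translate of a lattice. We choose $\eta>0$ such that none of them has modulus in $(2,2+\eta]$. We claim that, for large odd $n$, the inequality $|y_m(\tau_n)|\leqslant2+\eta$ implies
\begin{equation}\label{claim}
m=j+\frac{k(n-1)}{p}\quad\text{for some }(k,j)\in\Z^2\text{ with }|v_p(k,j)|\leqslant2 .
\end{equation}

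Suppose that there is a counterexample $m_n$ for infinitely many $n$. By Lemma \ref{sine} (1), there are integers $k_n$ such that $m_n+\varphi_n-k_nN_n$ is bounded. We have
$$\mathrm{Im}\,N_n\to\frac1p\,\mathrm{Im}\,\frac{2+c}{s}\neq0,$$
so $k_n$ is bounded. Define the integer $j_n=m_n-k_n(n-1)/p$. Then
$$m_n+\varphi_n-k_nN_n=j_n+\varphi_n-\frac{k_n}{p}(1+h_n),$$
so $j_n$ is bounded too. After passing to a subsequence, $(k_n,j_n)=(k,j)$ is constant, and the right hand side tends to $v_p(k,j)/s$. Lemma \ref{sine} (2) gives $|v_p(k,j)|\leqslant2+\eta$, and hence $|v_p(k,j)|\leqslant2$. Thus $m_n$ satisfies \eqref{claim}. This contradiction proves the claim.

Choose $M\geqslant1$ such that $|v_p(0,j)|>2$ for $|j|\geqslant M$. Let $V$ be the open arc containing $X$ with endpoints $Y_{\pm M}$. Let $n$ be odd and large, so that $|x(\tau_n)|<2+\eta$ and $|m|>M$ for all $m\in M_n$. We examine the points of $V$ for the character $\rho_{\tau_n}$.

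First, $N_n\notin\R$. So $x(\tau_n)\notin[-2,2]$, and $|y_m(\tau_n)|\to\infty$ as $m\to\pm\infty$ by Lemma \ref{sine} (1). By Lemma \ref{criteria} (3), $X$ is regular.

Second, if $I_m\subset\overline V$ and $m,m+1\notin M_n$, then $I_m$ is escaping by the claim and Lemma \ref{criteria} (2).

Finally, let $m\in M_n$. By Lemma \ref{admissible} (1), we have $|2+ls|>2$ for every integer $l\neq0$. Since $x(\tau_n)\to2$ and $\kappa(\tau_n)-2\to s^2\neq0$, for large $n$ we have
$$\big|x(\tau_n)+l\sqrt{\kappa(\tau_n)-2}\,\big|>2\quad\text{for all integers }l\neq0 .$$
We apply Lemma \ref{criteria} (4) to the cusp $Y_m$ and its neighbor $X$. It shows that all the fan arcs of $Y_m$ in $K(X,Y_m)=I_{m-1}\cup I_m$ are escaping.

Thus every point of $V$, other than $X$ and the $Y_m$ with $m\in M_n$, has a neighborhood covered by at most two escaping arcs. It is regular by Lemma \ref{criteria} (1). The cusps $Y_m$ are singular by Proposition \ref{usc} (1).
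\end{proof}

\begin{corollary}\label{move}
Suppose that $(c,s)$ is $p$-admissible, and let $\tau_n$ be as above. Let $J$ be a closed arc with $X$ in its interior and $\Sigma(\rho_{\tau_0})\cap J=\{X\}$. Then $\Sigma(\rho_{\tau_n})\cap J=\{Y_n\}$ for all large odd $n$.
\end{corollary}

\begin{proof}
Here $M_n=\{n\}$, and $Y_n$ is a cusp of $\rho_{\tau_n}$. We apply Proposition \ref{step}, and then Proposition \ref{usc} (2) to the compact set $J-V$.
\end{proof}

\section{Isolated end invariants}\label{seciso}

In this section, we move a cusp infinitely many times and show that it converges to an isolated end invariant.

\begin{theorem}\label{isolated}
Let $(X,Y)$ be a $1$-admissible cusp of a holomorphic family $(\rho_\tau)$ at $\tau_0$. Let $J$ be a closed arc with $X$ in its interior and $\Sigma(\rho_{\tau_0})\cap J=\{X\}$, and let $D$ be a neighborhood of $\tau_0$. Then there are a parameter $\tau\in D$ and an irrational point $\lambda$ in the interior of $J$ such that
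$$\E(\rho_\tau)\cap J=\Sigma(\rho_\tau)\cap J=\{\lambda\}.$$
If $(X,Y)$ is also $2$-admissible, then $\lambda$ can be chosen so that this holds for uncountably many $\tau\in D$.
\end{theorem}

\begin{proof}
Let $\Pi=\{1\}$ for the first statement and $\Pi=\{1,2\}$ for the second. We enumerate all curves as $C_1,C_2,\dots$, and set $X_{-1}=Y$ and $X_0=X$. For each $i\geqslant0$, we construct a curve $X_i$ and a closed arc $J_i\subset\mathrm{int}\,J$ with $X_i\in\mathrm{int}\,J_i$. For each word $\omega\in\Pi^i$, we also construct a closed disc $D_\omega\subset D$ with center $\tau_\omega$. We require the following.
\begin{itemize}
\item[(a).] At $\tau_\omega$, the pair $(X_i,X_{i-1})$ is a $p$-admissible cusp for every $p\in\Pi$, and $\Sigma(\rho_{\tau_\omega})\cap J=\{X_i\}$.
\item[(b).] For all $\tau\in D_\omega$, we have $\Sigma(\rho_\tau)\cap J\subset J_i$ and $|\tr\rho_\tau(X_i)|\leqslant3$.
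\item[(c).] For $i\geqslant1$, the arc $J_i$ lies in $J_{i-1}$, has diameter at most $1/i$, and contains neither $X_{i-1}$ nor $C_i$.
\item[(d).] The discs $D_{\omega p}$, $p\in\Pi$, are disjoint and lie in $D_\omega$.
\end{itemize}
Once (a) holds and $J_i$ is chosen, (b) holds for every sufficiently small disc. This follows from Proposition \ref{usc} (2), applied to $J-\mathrm{int}\,J_i$. In particular, we can start the construction with $\tau_\emptyset=\tau_0$.

Suppose that stage $i$ is complete. We label the neighbors of $X_i$ so that $Y_0=X_{i-1}$. For each of the finitely many pairs $(\omega,p)\in\Pi^i\times\Pi$, we make the appropriate sign change and apply Proposition \ref{returns} at $\tau_\omega$, with $a=-2$ and this value of $p$. We take one large odd integer $n$ for all these pairs. Let $\tau_{\omega p}$ be the resulting parameters, and set $X_{i+1}=Y_n$. This curve is independent of $(\omega,p)$.

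If $n$ is large enough, (a) holds by Corollaries \ref{newcusp} and \ref{move}. Moreover, $\tau_{\omega p}\in\mathrm{int}\,D_\omega$, and $X_{i+1}$ lies in $\mathrm{int}\,J_i$ and differs from $X_i$ and $C_{i+1}$. If $\Pi=\{1,2\}$, then $\tau_{\omega1}\neq\tau_{\omega2}$ for large $n$, because
$$4-\big(\tr\rho_{\tau_{\omega p}}(X_i)\big)^2\sim\frac{4p^2\pi^2}{n^2}\quad\text{as }n\to\infty .$$
So we can choose $J_{i+1}$ satisfying (c), and then discs satisfying (b) and (d).

By (c), the arcs $J_i$ intersect in a single point $\lambda$, which is irrational. The curves $X_i$, $i\geqslant0$, are distinct and converge to $\lambda$. Each infinite word in $\Pi$ determines a nested sequence of discs, and we pick a point $\tau$ in their intersection. By (b), we have $\lambda\in\E(\rho_\tau)$ and $\Sigma(\rho_\tau)\cap J\subset\{\lambda\}$. Since $\E(\rho_\tau)\subset\Sigma(\rho_\tau)$, the desired equalities follow. By (d), distinct infinite words give distinct parameters.
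\end{proof}

\section{Cantor sets of end invariants}\label{seccantor}

In this section, we find open sets of characters with uncountably many end invariants. We then prove Theorem \ref{MT1} by applying Theorem \ref{isolated} inside them.

\subsection{Small traces}

Bowditch \cite{Bow} and Ng--Tan \cite{NT} showed that, in $\X_{-2}$, small traces propagate from a curve to its neighbors. We need a branching version of their argument. Given $\epsilon>0$, we call a curve \emph{small} if its trace has modulus less than $\epsilon$.

\begin{lemma}\label{seven}
The following holds for all sufficiently small $\epsilon>0$. Suppose that $|\kappa+2|\leqslant\epsilon^2/2$ and that $X$ is small. If $x\notin\R$, or if $X$ has a small neighbor, then $X$ has at least seven small neighbors.
\end{lemma}

\begin{proof}
We use \eqref{exponential}, with $\mu=\mathrm{i}+O(\epsilon)$. All implied constants are absolute.

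If $x\in\R$, then $|\mu|=1$, and we may assume that $Y_0$ is small. There is a sequence of integers $m\to\infty$ along which $\mu^m\to1$, and hence $y_m\to y_0$. So $X$ has infinitely many small neighbors.

If $x\notin\R$, then $|\mu|\neq1$. When $\alpha\beta=0$, the sequence $y_m$ tends to $0$ in one direction, and we are done. Otherwise, shifting the index by one multiplies $|\alpha/\beta|$ by $|\mu|^2=1+O(\epsilon)$. So we may relabel the neighbors to get $|\alpha/\beta|=1+O(\epsilon)$. For $0\leqslant m\leqslant12$, the parallelogram law then gives
\begin{align*}
|y_m|^2+|y_{m+1}|^2&=|\alpha\mu^m+\beta\mu^{-m}|^2+|\alpha\mu^m-\beta\mu^{-m}|^2+O(\epsilon)|\alpha\beta|\\
&=\big(4+O(\epsilon)\big)|\alpha\beta|\leqslant\Big(\frac32+O(\epsilon)\Big)\epsilon^2 .
\end{align*}
This is less than $2\epsilon^2$ when $\epsilon$ is small. So one of $Y_m,Y_{m+1}$ is small for each of $m=0,2,\dots,12$.
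\end{proof}

We fix such an $\epsilon<1$ and set $U=\{\kappa\in\C\ |\ |\kappa+2|<\epsilon^2/2\}$. Since $2\mathrm{i}\in\mathcal S_1$, we may take $\epsilon$ so small that $\pm\sqrt{\kappa-2}\in\mathcal S_1$ for all $\kappa\in U$.

\begin{proposition}\label{cantor}
Let $\kappa\in U$ and $\rho\in\X_\kappa$. If some small curve has non-real trace, then $\E(\rho)$ contains a Cantor set.
\end{proposition}

\begin{proof}
By Lemma \ref{seven}, there is a pair of small neighbors. Let $(Y_0,X)$ be any such pair. By Lemma \ref{seven} again, at least four neighbors $Y_m$ of $X$ with $|m|\geqslant2$ are small. Two of them, $Y_m$ and $Y_{m'}$, satisfy $|m-m'|\geqslant3$. Then $(X,Y_m)$ and $(X,Y_{m'})$ are pairs of small neighbors, and the arcs $K(X,Y_m)$ and $K(X,Y_{m'})$ are disjoint subsets of $K(Y_0,X)-\{X\}$.

Repeating this step, we obtain a binary tree of nested closed arcs, each containing infinitely many small curves. The set of accumulation points of small curves is closed and meets all these arcs. So it meets the intersection along every branch, and is uncountable. Therefore it contains a Cantor set. By definition, it lies in $\E(\rho)$.
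\end{proof}

\subsection{Proof of Theorem \ref{MT1}}

\begin{lemma}\label{montel}
Let $\rho\in\X_\kappa$, and let $X$ be a curve with $x\in(-2,2)$. Then $\rho$ is a limit of characters in $\X_\kappa$ for which some neighbor of $X$ is a cusp.
\end{lemma}

\begin{proof}
We take a family through $\rho$ as in Observation \ref{families}. Suppose that all the functions $y_m$ omit $\pm2$ on some disc around $\rho$. By Montel's theorem, they form a normal family. They are bounded at $\rho$ by \eqref{exponential}, so they are bounded at every point of the disc. On the other hand, $x$ is an open map, so the disc contains a point where $x\notin\R$ and $x^2\neq\kappa+2$. At that point, \eqref{exponential} shows that $y_m$ is unbounded, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT1}]
By the hypothesis and Lemma \ref{montel}, some character in $O$ has a cusp. By Observation \ref{families} and Proposition \ref{returns} with $a=0$, some character in $O$ has a curve $Y_0$ of trace $0$. By Lemma \ref{montel} again, there is a character in $O$ for which $Y_0$ is small and a neighbor $X$ of $Y_0$ is a cusp.

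After applying a sign change to all of $O$, this character has coordinates $(x,y_0,y_1)=(2,c,c+s)$, with $|c|<\epsilon$ and $s^2=\kappa-2$. Varying $c$ does not change $\kappa$, so we may assume that $c\notin\R$. Let $O'\subset O$ be an open neighborhood of this character on which $Y_0$ is small with non-real trace. By Proposition \ref{cantor}, $\E(\rho)$ contains a Cantor set for every $\rho\in O'$.

We take a holomorphic family in $O'$ through this character along which $x$ is non-constant. Since $s\in\mathcal S_1$, Corollary \ref{newcusp} gives a parameter $\tau_n$ at which $(Y_n,X)$ is a $1$-admissible cusp. By Lemma \ref{criteria} (4), there is a closed arc $J$ with $Y_n$ in its interior and $\Sigma(\rho_{\tau_n})\cap J=\{Y_n\}$. Theorem \ref{isolated} now gives $\rho\in O'$ with exactly one end invariant in $J$, and it lies in the interior of $J$. This is an isolated point of $\E(\rho)$.
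\end{proof}

\section{Examples with finitely many end invariants}\label{secexamples}

In this section, we apply Theorem \ref{isolated} to two symmetric families. The group $\mathrm{PGL}(2,\Z)$ acts on $\PL$ and preserves the neighbor relation. By \eqref{relations}, an element which preserves the traces of three mutual neighbors preserves the traces of all curves. It therefore preserves $\E(\rho)$.

\subsection{Two end invariants}

\begin{proof}[Proof of Theorem \ref{MT3}]
Let $s^2=\kappa-2$, so that $s\in\mathcal S_2$. Fix neighbors $X,Y$, with common neighbors $Z,W$. The equation $z^2-\tau^2z+2\tau^2=\kappa+2$ has the simple root $z=2+s$ at $\tau=2$. It therefore defines an injective holomorphic family
$$\rho_\tau=(x,y,z)=(\tau,\tau,z(\tau))\in\X_\kappa$$
near $\tau_0=2$. All these characters are invariant under the reflection $\sigma\in\mathrm{PGL}(2,\Z)$ which exchanges $X,Y$ and fixes $Z,W$. Let $J=K(Y,X)$. Then $\sigma J=K(X,Y)$ and $J\cup\sigma J=\PL$.

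At $\tau_0$, both $X$ and $Y$ are cusps. By Lemma \ref{admissible} (1) and Lemma \ref{criteria} (4), the fan arcs of $X$ in $J$ and the fan arcs of $Y$ in $\sigma J$ are escaping. Hence $\Sigma(\rho_{\tau_0})=\{X,Y\}$. By Lemma \ref{admissible} (2), the cusp $(X,Y)$ is both $1$-admissible and $2$-admissible.

Theorem \ref{isolated} gives an irrational point $\lambda\in\mathrm{int}\,J$ and uncountably many $\tau$ with $\E(\rho_\tau)\cap J=\{\lambda\}$. By symmetry, $\E(\rho_\tau)=\{\lambda,\sigma\lambda\}$ for all of them, and $\sigma\lambda\neq\lambda$.
\end{proof}

\subsection{Six end invariants}

Fix three mutual neighbors $X_1,X_2,X_3$, and let $\rho_\tau$ be the character for which all three have trace $\tau$. These characters form the diagonal slice studied by Series--Tan--Yamashita \cite{STY}. They are invariant under the subgroup $G<\mathrm{PGL}(2,\Z)$ of order six which permutes $X_1,X_2,X_3$.

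Let $X$ be the common neighbor of $X_1$ and $X_2$ other than $X_3$, so that $x=\tau^2-\tau$. The Farey arc $J$ with endpoints $X_1,X$ and outer curve $X_2$ is a fundamental domain for $G$ on $\PL$. We label the neighbors of $X$ so that $Y_0=X_2$ and $Y_1=X_1$. Then $Y_m\in J$ exactly when $m\geqslant1$. The reflection in $G$ exchanging $X_1$ and $X_2$ exchanges $Y_m$ and $Y_{1-m}$.

We work near
$$\tau_0=\frac{1+\mathrm{i}\sqrt7}{2}.$$
Since $\tau_0^2=\tau_0-2$, we have $|\tau_0|=\sqrt2$, $x(\tau_0)=-2$ and $\kappa(\tau_0)-2=4\tau_0^2\neq0$.

\begin{lemma}\label{seed}
$\Sigma(\rho_{\tau_0})\cap J=\{X\}$.
\end{lemma}

\begin{proof}
Let $(U_m)$ be the neighbors of $X_1$, with $U_0=X_3$, $U_1=X_2$ and $U_2=X$. Then
$$J=\{X_1\}\cup\bigcup_{m\geqslant2}I_m(X_1).$$
The ratios $r_m=u_{m+1}/u_m$ satisfy $r_0=1$ and $r_{m+1}=\tau_0-1/r_m$. By induction, $\mathrm{Im}\,r_m\geqslant\sqrt7/2>1$ for all $m\geqslant1$. Since $u_2=-2$, we get $|u_m|>2$ for $m\geqslant3$. Since $u_{1-m}=u_m$, we also get $|u_m|\to\infty$ as $m\to\pm\infty$. By Lemma \ref{criteria}, $X_1$ is regular and $I_m(X_1)$ is escaping for $m\geqslant3$.

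The remaining arc is $I_2(X_1)=\{X\}\cup\bigcup_{m\geqslant2}I_m(X)$. We have $y_m(\tau_0)=(-1)^m(1-2m)\tau_0$, whose modulus exceeds $2$ for $m\geqslant2$. So $I_m(X)$ is escaping for $m\geqslant2$. Hence the cusp $X$ is the only singular point in $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT2}]
After a sign change, we have $x(\tau_0)=2$ and $y_m(\tau_0)=c+ms$, with $c=\tau_0$ and $s=-2\tau_0$. Then $s\in\mathcal S_1$, since $|\mathrm{Im}\,s|=\sqrt7>2$, and $(2+c)/s\notin\R$. We take $p=1$ and compute
$$v_1(k,j)=-2k+q\tau_0,\qquad\text{where}\quad q=1+k-2j .$$
Let $k\neq0$. There are three cases.
\begin{itemize}
\item If $|q|\geqslant2$, then $|\mathrm{Im}\,v_1(k,j)|\geqslant\sqrt7$.
\item If $|q|=1$, then $k$ is even, and $|\mathrm{Re}\,v_1(k,j)|\geqslant7/2$.
\item If $q=0$, then $k$ is odd, and $|v_1(k,j)|=2|k|$.
\end{itemize}
So $|v_1(k,j)|\leqslant2$ only for $(k,j)=(1,1)$ and $(k,j)=(-1,0)$. In the notation of Proposition \ref{step}, this means that $M_n=\{n,1-n\}$.

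At $\tau_n$, the curve $Y_n$ is a cusp by construction, and $Y_{1-n}$ is a cusp by symmetry. So Proposition \ref{step} applies. Together with Lemma \ref{seed} and Proposition \ref{usc} (2), it gives $\Sigma(\rho_{\tau_n})\cap J=\{Y_n\}$ for large odd $n$. The curve $Y_n$ lies in the interior of $J$, and $(Y_n,X)$ is a $1$-admissible cusp at $\tau_n$ by Corollary \ref{newcusp}.

By Theorem \ref{isolated}, there is $\tau$ such that $\E(\rho_\tau)\cap J$ is a single irrational point in the interior of $J$. Hence $\E(\rho_\tau)$ is the $G$-orbit of this point, which has exactly six elements.
\end{proof}

\end{document}
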